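# A SHORT PROOF OF THE TAIL EXPANSION FOR THE MAXIMUM OF A RANDOM WALK WITH REGULARLY VARYING INCREMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe, McCormick and Zhang obtained an expansion of arbitrary order for the tail of the maximum of a random walk with negative drift and smoothly varying increments. We derive it from Lindley's equation, Taylor's formula and a maximum principle, under slightly weaker assumptions. The proof needs neither the smoothness of the ladder height distribution nor any expansion for compound sums.

**Keywords:** tail expansion, random walk, regular variation, Lindley's equation, maximum principle, ruin probability.

## 1. Introduction.

The stationary waiting time in a single server queue and the probability of ruin in a renewal risk model are both governed by the maximum of a random walk. Its distribution is rarely explicit, and so one looks for approximations of its tail.

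Let $X_1,X_2,\dots$ be independent, with common distribution function $F$ and finite negative mean $\mu$. Put $S_0=0$ and $S_n=X_1+\dots+X_n$. The maximum $M=\max_{n\ge0}S_n$ is almost surely finite, and $W$ denotes its distribution function. We write $\overline F=1-F$ and $\overline W=1-W$.

Let $F_+$ and $F_-$ be the distributions of the first strict ascending and first weak descending ladder heights. The former has mass $p<1$ on $(0,\infty)$, and the latter has mass $1$ on $(-\infty,0]$. They satisfy the Wiener–Hopf factorization and the compound geometric formula (Feller, 1971, Chapter XII),

$$F=F_++F_--F_+\star F_-,\qquad W=(1-p)\sum_{n\ge0}F_+^{\star n}.\tag{1.1}$$

When $\overline F$ is regularly varying, Veraverbeke's (1977) theorem gives

$$\overline W(x)\sim\frac1{|\mu|}\int_x^\infty\overline F(t)\,dt .$$

Proofs avoiding the factorization were given by Zachary (2004) and by Denisov and Wachtel (2011). For a second term, see Omey and Willekens (1986), Borovkov and Borovkov (2001) and Borovkov (2014).

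The expansion of arbitrary order is due to Barbe, McCormick and Zhang (2006), and theirs is the only proof of it that we know. They use a renewal estimate to transfer smoothness from $F$ to $F_+$. They then expand the tail of $F_+$ by inverting a system of approximate differential equations. Finally, they pass from $F_+$ to $W$ through the compound sum expansion of Barbe and McCormick (2004), which rests on the theory of infinite weighted convolutions developed in that memoir.

None of these three stages is needed below. We use only two textbook properties of regular variation and the identities (1.1), and the latter serve only to rewrite the coefficients at the end.

## 2. Expansions.

Our approach is to write Lindley's (1952) equation in terms of the operator

$$Tg(x)=g(x)-\int_{-\infty}^{x/2}g(x-y)\,dF(y),$$

where, as everywhere below, the integral includes its upper endpoint. The function $T\overline W$ can be expanded by differentiating $\overline F$ alone. We choose a combination $V$ of the integral and the derivatives of $\overline F$ such that $TV$ has the same expansion. A maximum principle for $T$ then shows that $\overline W-V$ is small.

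Two ingredients are borrowed. Cutting a convolution at $x/2$ and approximating the pieces by Laplace characters is the method of Barbe and McCormick (2004, §1.2); Lemma 1 is a simple form of their approximation. Using the integrated tail as a Lyapunov function for this walk appears, at first order, in Blanchet and Glynn (2008) and in Denisov and Wachtel (2011). What we add is to apply such a comparison to the truncated operator $T$ and to the remainder $\overline W-V$, which handles all orders at once.

We follow the notation of Barbe, McCormick and Zhang (2006). Asymptotic relations in $x$ refer to $x\to\infty$, and a regularly varying function may be ultimately positive or ultimately negative.

**Definition.** *For an integer $k\ge0$, a function $g$ belongs to the class $SR_{-\beta,k}$ of smoothly varying functions of index $-\beta$ and order $k$ if it is $C^k$ near infinity and $g^{(k)}$ is regularly varying of index $-\beta-k$.*

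Let $\mathrm D$ denote differentiation, and set $\mathrm D^{-1}g(x)=-\int_x^\infty g(t)\,dt$. The ring $\mathbb R_k[\mathrm D]$ consists of the polynomials in $\mathrm D$ of degree at most $k$, multiplied modulo $\mathrm D^{k+1}$. Its invertible elements are those with a nonzero constant term. We write $\mu_{G,j}=\int y^j\,dG(y)$.

**Definition.** *If $G$ is a distribution, proper or defective, with a finite $k$-th absolute moment, its Laplace character and the signed shift of that character are*

$$\mathsf L_{G,k}=\sum_{j=0}^k\frac{(-1)^j}{j!}\mu_{G,j}\mathrm D^j,\qquad \mathsf{SL}_{G,k}=\sum_{j=0}^{k-1}\frac{(-1)^j}{(j+1)!}\mu_{G,j+1}\mathrm D^j .$$

For proper $G$, we thus have the identity of polynomials

$$1-\mathsf L_{G,k}=\mathrm D\,\mathsf{SL}_{G,k}.\tag{2.1}$$

In the next statement, products and inverses are computed in $\mathbb R_{m-1}[\mathrm D]$ before being applied to a function.

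**Theorem.** *Let $m\ge1$ be an integer and let $\alpha>1$. Assume that $\mu<0$, that $E|X_1|^m<\infty$ and that $\overline F\in SR_{-\alpha,m-1}$. Then $\mu_{F_-,m}$, $\mu_{F_+,m-1}$ and $\mu_{W,m-1}$ are finite, and*

$$\overline W=(1-p)(1-\mathsf L_{F_+,m-1})^{-2}(\mathsf{SL}_{F_-,m})^{-1}(\mathrm D^{-1}\overline F)+o(x^{2-m}\overline F).\tag{2.2}$$

*Moreover, the operator applied to $\mathrm D^{-1}\overline F$ in (2.2) equals*

$$Q=\mathsf L_{W,m-1}(\mathsf{SL}_{F,m})^{-1}.$$

**Remark.** Barbe, McCormick and Zhang (2006) assume that $1\le m<\omega\wedge\alpha\wedge\kappa$. Here $\overline F$ is smoothly varying of index $-\alpha$ and real order $\omega$, and $\kappa$ is the supremum of the orders of the finite moments of the negative part of $X_1$. These assumptions give $\alpha>1$ and $E|X_1|^m<\infty$. By definition they also give $\overline F\in SR_{-\alpha,\lfloor\omega\rfloor}$, hence $\overline F\in SR_{-\alpha,m-1}$ by (3.2) below. The theorem above therefore contains theirs.

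**Remark.** The form $Q$ involves no ladder heights. For $m=2$, for instance, it gives

$$\overline W(x)=\frac1{|\mu|}\int_x^\infty\overline F(t)\,dt+\Bigl(\frac{EX_1^2}{2\mu^2}+\frac{EM}{|\mu|}\Bigr)\overline F(x)+o\bigl(\overline F(x)\bigr).$$

**Application.** Consider an insurer who collects premiums at rate $c>0$ and pays claims $A_n$, with distribution function $B$, at intervals $\tau_n$. Each sequence is independent and identically distributed, and the two are independent of each other. With $X_n=A_n-c\tau_n$, the probability of ruin from initial capital $x$ is $\psi(x)=\overline W(x)$.

We have $\overline F(x)=E\overline B(x+c\tau_1)$. If $\overline B\in SR_{-\alpha,m-1}$, then (3.1) and (3.2) below allow us to differentiate under the expectation, and dominated convergence gives $\overline F^{(m-1)}\sim\overline B^{(m-1)}$. The theorem then yields the following version of the corollary of Barbe, McCormick and Zhang.

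**Corollary.** *If $1\le m<\alpha$, $\overline B\in SR_{-\alpha,m-1}$, $E\tau_1^m<\infty$ and $EA_1<cE\tau_1$, then $\psi$ has the expansion (2.2).*

## 3. Proof of the theorem.

We first record what we need about regular variation (Bingham, Goldie and Teugels, 1989, Theorems 1.5.2 and 1.5.11). Let $g$ be regularly varying of index $-\beta<0$. By the uniform convergence theorem,

$$\sup_{t\ge x/2}|g(t)|=O\bigl(|g(x)|\bigr),\qquad \frac{g(x+y)}{g(x)}\to1\ \text{ locally uniformly in }y.\tag{3.1}$$

If $\beta>1$, Karamata's theorem gives $\int_x^\infty g(t)\,dt\sim xg(x)/(\beta-1)$.

Now let $g\in SR_{-\beta,k}$, with $\beta>0$, and suppose that $g$ tends to $0$. Near infinity, $g-\mathrm D^{-k}g^{(k)}$ is a polynomial tending to $0$, so it vanishes. Karamata's theorem then shows that, for $0\le j\le k$,

$$g^{(j)}\text{ is regularly varying of index }-\beta-j,\qquad |g^{(j)}|\asymp x^{-j}|g|.\tag{3.2}$$

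The first lemma is Taylor's formula, integrated.

**Lemma 1.** *Let $\beta>0$, and let $g\in SR_{-\beta,k}$ tend to $0$. If the distribution $G$ has a finite $k$-th absolute moment, then*

$$\int_{-\infty}^{x/2}g(x-y)\,dG(y)=\mathsf L_{G,k}\,g(x)+o\bigl(x^{-k}g(x)\bigr).$$

**Proof.** The difference between the integral and $\mathsf L_{G,k}g(x)$ is $\int R(x,y)\,dG(y)$, where

$$R(x,y)=g(x-y)\mathbf 1\{y\le x/2\}-\sum_{j=0}^k\frac{(-y)^j}{j!}g^{(j)}(x).$$

Take $x$ large, and let $C$ denote constants independent of $x$ and $y$. If $|y|\le x/2$, Taylor's formula gives

$$R(x,y)=\frac{(-y)^k}{k!}\bigl(g^{(k)}(\xi)-g^{(k)}(x)\bigr)$$

for some $\xi$ with $|\xi-x|\le|y|$. By (3.1) and (3.2), this is $o(x^{-k}g(x))$ for each fixed $y$, and

$$|R(x,y)|\le C|y|^kx^{-k}|g(x)|.\tag{3.3}$$

If $|y|>x/2$, the same two relations bound the first term of $R$ by $C|g(x)|$, and the $j$-th term of the sum by $C(|y|/x)^j|g(x)|$. Since $|y|/x>1/2$, inequality (3.3) holds in this range too. Dominated convergence, applied to $x^kR(x,y)/g(x)$, finishes the proof. ∎

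The second lemma says that inverting $T$ costs one power of $x$. It requires no smoothness of the function being estimated.

**Lemma 2.** *Let $h$ be positive, ultimately continuous and regularly varying of index $-\gamma<-1$. Let $u$ be measurable and tend to $0$. If $Tu=O(h)$, then $u=O(xh)$. If $Tu=o(h)$, then $u=o(xh)$.*

**Proof.** Put $H(x)=\int_x^\infty h(t)\,dt$ and $q(x)=x^{-\gamma}$. When $g$ is either of these functions, Lemma 1 with $k=1$ gives $Tg=\mu g'+o(g/x)$. Since $\mu<0$,

$$TH\sim|\mu|h,\qquad Tq\sim|\mu|\gamma x^{-\gamma-1}.$$

Also, $H\asymp xh$ and $q=o(H)$. Both assertions therefore follow from this claim: if $c>0$ and $|Tu|\le c\,TH$ ultimately, then $|u|\le cH+Cq$ ultimately, for some constant $C$.

Fix $a>0$ so large that $u$ and $H$ are bounded on $[a/2,\infty)$, and that $|Tu|\le c\,TH$ and $Tq\ge0$ on $[a,\infty)$. Choose $C>0$ such that $|u|\le Cq$ on $[a/2,a]$. For either sign, the function $v=\pm u-cH-Cq$ is bounded on $[a/2,\infty)$, tends to $0$, and satisfies

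$$v\le0\ \text{ on }[a/2,a],\qquad Tv\le0\ \text{ on }[a,\infty).$$

Suppose that $s=\sup_{x\ge a/2}v(x)$ is positive. Take $b>a$ such that $v\le s/2$ on $[b,\infty)$. For $x$ in $[a,b]$,

$$v(x)\le\int_{-\infty}^{x/2}v(x-y)\,dF(y)\le sF(b/2).$$

Hence $s\le s\max\bigl(1/2,F(b/2)\bigr)$. This is impossible, because the regularly varying tail $\overline F$ never vanishes. Thus $v\le0$ on $[a/2,\infty)$, which proves the claim. ∎

We now prove the theorem in three steps.

*Step 1. Expanding $T\overline W$.* We have $M=\max(0,X_1+M')$, where $M'=\max_{n\ge1}(S_n-X_1)$ is independent of $X_1$ and has distribution $W$. So $\overline W(x)=P\{X_1+M'>x\}$ for $x>0$. Subtracting the contribution of $\{X_1\le x/2\}$, and then separating the cases $M'\le x/2$ and $M'>x/2$, we obtain

$$\begin{aligned}T\overline W(x)&=P\{X_1+M'>x,\ X_1>x/2\}\\&=\int_{-\infty}^{x/2}\overline F(x-y)\,dW(y)+\overline F(x/2)\,\overline W(x/2).\end{aligned}\tag{3.4}$$

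The first line shows that $0\le T\overline W(x)\le\overline F(x/2)=O(\overline F(x))$. By Lemma 2, $\overline W=O(x\overline F)$. Since $\int_1^\infty x^{m-1}\overline F(x)\,dx$ is finite, so is $\int_1^\infty x^{m-2}\overline W(x)\,dx$. Hence $\mu_{W,m-1}$ is finite, a fact which goes back to Kiefer and Wolfowitz (1956).

In particular $\overline W(x/2)=o(x^{1-m})$, so the last term of (3.4) is $o(x^{1-m}\overline F)$. Lemma 1, with $G=W$ and $k=m-1$, now yields

$$T\overline W=\mathsf L_{W,m-1}\overline F+o(x^{1-m}\overline F).\tag{3.5}$$

*Step 2. Expanding $\overline W$.* The constant term of $\mathsf{SL}_{F,m}$ is $\mu\ne0$, so $Q$ is well defined. Write $Q=\sum_{j=0}^{m-1}c_j\mathrm D^j$ and set

$$V=Q\,\mathrm D^{-1}\overline F=\sum_{j=0}^{m-1}c_j\mathrm D^{j-1}\overline F .$$

By Karamata's theorem and (3.2), the function $\mathrm D^{j-1}\overline F$ is of order $x^{1-j}\overline F$, tends to $0$ and belongs to $SR_{1-\alpha-j,\,m-j}$. Lemma 1, with $G=F$ and $k=m-j$, together with (2.1), gives

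$$T\mathrm D^{j-1}\overline F=\mathrm D^j\,\mathsf{SL}_{F,m-j}\,\overline F+o(x^{1-m}\overline F).$$

The polynomial $\mathrm D^j\,\mathsf{SL}_{F,m-j}$ is exactly the product of $\mathrm D^j$ and $\mathsf{SL}_{F,m}$ in $\mathbb R_{m-1}[\mathrm D]$. In that ring, $Q\,\mathsf{SL}_{F,m}=\mathsf L_{W,m-1}$. Multiplying by $c_j$ and summing, we therefore obtain

$$TV=\mathsf L_{W,m-1}\overline F+o(x^{1-m}\overline F).$$

Comparison with (3.5) shows that $T(\overline W-V)=o(x^{1-m}\overline F)$. As $\overline W-V$ tends to $0$, Lemma 2 with $h=x^{1-m}\overline F$ gives

$$\overline W=Q\,\mathrm D^{-1}\overline F+o(x^{2-m}\overline F).\tag{3.6}$$

*Step 3. Writing $Q$ with ladder heights.* By (1.1), $(1-p)F_+\le W$ as measures, so $\mu_{F_+,m-1}$ is finite. For $F_-$ we use the same bound as Barbe, McCormick and Zhang: if $x<0$, then

$$F(x)=F_-(x)-F_+\star F_-(x)\ge(1-p)F_-(x).$$

Hence $\mu_{F_-,m}$ is finite.

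Put $\widehat G(t)=\int e^{-ity}\,dG(y)$. The identities (1.1) read

$$\frac{1-\widehat F(t)}{it}=\bigl(1-\widehat F_+(t)\bigr)\frac{1-\widehat F_-(t)}{it},\qquad \widehat W(t)\bigl(1-\widehat F_+(t)\bigr)=1-p.$$

When $G$ has a finite $k$-th absolute moment, $\widehat G(t)=\mathsf L_{G,k}(it)+o(t^k)$ as $t\to0$, where $it$ is substituted for $\mathrm D$. Using (2.1) and equating coefficients up to order $m-1$, we find that in $\mathbb R_{m-1}[\mathrm D]$,

$$\mathsf{SL}_{F,m}=(1-\mathsf L_{F_+,m-1})\,\mathsf{SL}_{F_-,m},\qquad \mathsf L_{W,m-1}(1-\mathsf L_{F_+,m-1})=1-p.$$

Since $\mathsf{SL}_{F,m}$ is invertible, so are its two factors, and

$$Q=(1-p)(1-\mathsf L_{F_+,m-1})^{-2}(\mathsf{SL}_{F_-,m})^{-1}.$$

Thus (3.6) is (2.2). ∎
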